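\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\av{\boldsymbol{a}}
\def\dv{\boldsymbol{d}}
\def\ev{\boldsymbol{e}}
\def\gv{\boldsymbol{g}}
\def\mv{\boldsymbol{m}}
\def\sv{\boldsymbol{s}}
\def\tv{\boldsymbol{t}}
\def\uv{\boldsymbol{u}}
\def\wv{\boldsymbol{w}}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\zv{\boldsymbol{z}}
\def\xiv{\boldsymbol{\xi}}
\def\lv{\boldsymbol{\lambda}}
\def\zero{\boldsymbol{0}}
\def\Am{\boldsymbol{A}}
\def\Fm{\boldsymbol{F}}
\def\Gm{\boldsymbol{G}}
\def\Hm{\boldsymbol{H}}
\def\Ix{\boldsymbol{I}}
\def\Tm{\boldsymbol{T}}
\def\Vm{\boldsymbol{V}}
\def\Th{\boldsymbol{\Theta}}
\def\Ex{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\real{\mathbb{R}}
\def\comp{\mathbb{C}}
\def\ints{\mathbb{Z}}
\def\vor{\mathcal{V}}
\def\ball{\mathcal{B}}
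\def\Cs{\mathcal{C}}
\def\Es{\mathcal{E}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Ergodic Fading MIMO Dirty Paper Channels:\\ A Short Proof of the Lattice Coding Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple-input multiple-output (MIMO) dirty paper channel is considered in which signal and dirt pass through one ergodic fading process, known only to the receiver. Hindy and Nosratinia gave a rate that nested lattice codes achieve on this channel. A short, self-contained proof of their theorem is presented. It does not call on the existence of lattices that are good for covering, quantization or coding, nor on any concentration property of the dither. Instead, one counting inequality for a random lattice is used twice: to replace the transmitted signal by a vector uniform in a ball, at the cost of a constant factor in the error probability, and to bound the decoding error. The same argument yields their dirty paper coding rate, now with lattice codes and for dirt that need not be Gaussian.
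\end{abstract}

\section{Introduction}
\label{sec:intro}

Costa~\cite{Costa} showed, using the binning scheme of Gel'fand and Pinsker~\cite{GP}, that Gaussian interference known in advance to the transmitter costs no capacity. Erez \textit{et al.}~\cite{ESZ} reached the same conclusion with dithered lattice codes of the kind analyzed by Erez and Zamir~\cite{EZ}. The problem is harder when signal and dirt share a fading process that the transmitter does not see. Bennatan and Burshtein~\cite{BB} studied achievable rates in this setting, and Lin \textit{et al.}~\cite{Lin} proposed a lattice scheme based on the channel-dependent decoder of El~Gamal \textit{et al.}~\cite{ECD}. Hindy and Nosratinia~\cite{HN} gave two explicit rates for ergodic MIMO fading, one by Gaussian binning~\cite[Theorem~1]{HN} and one by nested lattice coding~\cite[Theorem~2]{HN}.

The lattice theorem is the main subject of this paper. Its original proof extends that of~\cite{HN2}. It relies on lattices that are good for covering and quantization~\cite{ELZ}, on the whiteness of their dither~\cite{ZF}, and on Loeliger's averaging bound~\cite{Loeliger}. It then estimates six terms of the effective noise separately, one of them by a weighted law of large numbers. Without fading, simpler treatments are known. Ordentlich and Erez~\cite{OE} prove the existence of good nested lattices by elementary means, and then show that a sum of noise and a \emph{scalar} multiple of the dither has concentrated norm. Qi \textit{et al.}~\cite{QFH} avoid quantization goodness by using a discrete dither and discarding points of large power. Campello \textit{et al.}~\cite{CDL} start from a lattice that is good for coding and replace Voronoi shaping by probabilistic shaping, which makes the input exactly Gaussian. Under fading the dither is multiplied by a random time-varying matrix, so its norm alone no longer determines its contribution to the noise.

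This paper keeps the Voronoi code and avoids analyzing its dither. Take a ball whose volume is $K$ times that of the coarse cell. The transmitted signal leaves the ball with probability at most $2/K$, and inside the ball its density is at most $K$ times the uniform density. It therefore suffices to treat an input that is uniform in the ball and \emph{independent of both lattices}. Such an input is close to an i.i.d.\ Gaussian vector, so the ergodic theorem applies directly. The lattices come from a continuous ensemble with exact cell volumes and arbitrary nesting index. No primes, grid approximations or estimates of ball volumes are needed, and complex channels need no separate treatment.

The ingredients have the following origins. The encoder and equalizer are those of~\cite{HN}. Averaging over lattices made of shifted layers is a classical route to the Minkowski--Hlawka theorem~\cite{DR,Rogers}, and counting competing points to bound the error is as in~\cite{Loeliger}. The use of Jensen's inequality in Lemma~\ref{lemma:ball} is due to Ordentlich \textit{et al.}~\cite{ORW}; see also~\cite{Ord}. Erez and Zamir~\cite{EZ} already compare the dither with a uniform vector in a ball. Their ball contains the whole cell, which calls for a covering-good lattice and costs a factor $e^{o(n)}$. Giving up a small part of the cell makes this factor constant, and that is what allows a law of large numbers with no rate to finish the proof.

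One hypothesis needs care. In~\cite{HN} the fading and the dirt are assumed to be ergodic separately, while the analysis uses ergodicity of the pair, which does not follow (Remark~\ref{rem:joint}). We prove the theorem with the Euclidean receiver of~\cite{HN} when the pair is ergodic. We also prove it under the hypotheses exactly as stated, by a small change in the decoding metric.

Section~\ref{sec:prelim} gives two lemmas on lattices and the channel model. Section~\ref{sec:lattice} proves the lattice coding bound, Section~\ref{sec:dpc} derives the dirty paper coding bound, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

We write $\|\cdot\|$ for the Euclidean or operator norm, $|\cdot|$ for the cardinality of a set, and $\succeq$ for the positive semi-definite order. Rates are in bits, with $\log=\log_2$. The space $\comp^{Mn}$ is identified with $\real^k$, where $k=2Mn$, so a complex matrix $\Tm$ multiplies volumes by $|\det\Tm|^2$. If $\Tm=\Tm(\Hm)$ is a function of the channel matrix, $\Tm_d$ is the block-diagonal matrix with blocks $\Tm(\Hm_1),\ldots,\Tm(\Hm_n)$.

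Two standard facts are used~\cite{Petersen}. By Birkhoff's theorem, time averages of an integrable or nonnegative function of a stationary ergodic process converge almost surely to its mean. Also, a stationary ergodic process remains ergodic when an independent weakly mixing process, such as an i.i.d.\ sequence, is adjoined to it.

\subsection{Lattice Codes}

The Voronoi region $\vor$ of a lattice $\Lambda\subset\real^k$ contains one shortest vector from each coset of $\Lambda$, ties being broken by a fixed measurable rule. Its element in the coset $\av+\Lambda$ is written $[\av]\bmod\Lambda$.

Fix $L,\eta>0$ and an integer $J\ge1$. Draw $\uv$ uniformly from $[0,L)^{k-1}$ and define the fine lattice
\begin{equation}
\Lambda_1\triangleq\big\{(\ell\uv+L\mv,\ \ell\eta)\,:\,\ell\in\ints,\ \mv\in\ints^{k-1}\big\}.
\label{eq:ensemble}
\end{equation}
The points with a given $\ell$ form a \emph{layer}. The coarse lattice $\Lambda$ consists of the layers for which $J$ divides $\ell$. For every $\uv$ the Voronoi regions satisfy $\vol(\vor_1)=\eta L^{k-1}$ and $\vol(\vor)=J\vol(\vor_1)$, and the codebook $\Lambda_1\cap\vor$ has $J$ points.

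\begin{lemma}
\label{lemma:count}
For every convex set $\Cs\subseteq[-L/4,L/4]^k$,
\begin{equation}
\Ex\,\big|\Cs\cap\Lambda_1\setminus\{\zero\}\big|\le\frac{\vol(\Cs)}{\vol(\vor_1)}+2^{1-k}.
\label{eq:count}
\end{equation}
The same holds with $\Lambda,\vor$ in place of $\Lambda_1,\vor_1$.
\end{lemma}

\begin{proof}
The layer $\ell=0$ has no nonzero point in $\Cs$. For $\ell\ne0$ the vector $\ell\uv$ is uniform modulo $L\ints^{k-1}$, so layer $\ell$ has on average $L^{1-k}\vol\{\av\in\real^{k-1}:(\av,\ell\eta)\in\Cs\}$ points in $\Cs$. Summing over $\ell$, the left side of~\eqref{eq:count} is at most
\[
L^{1-k}\int_{[-L/4,L/4]^{k-1}}\big|\{\ell:(\av,\ell\eta)\in\Cs\}\big|\,d\av .
\]
The set $\{b:(\av,b)\in\Cs\}$ is an interval. If its length is $f(\av)$, the integrand is at most $f(\av)/\eta+1$. Since $\int f=\vol(\Cs)$, this gives~\eqref{eq:count}. For $\Lambda$, sum only over multiples of $J$, which replaces $\eta$ by $J\eta$.
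\end{proof}

\begin{lemma}
\label{lemma:ball}
Let $\ball$ be the ball of radius $r\le L/8$ about the origin, and let $K=\vol(\ball)/\vol(\vor)$. Given $\uv$, let $\xv$ be uniform on $\vor$. Let $\xv'$ be uniform on $\ball$ and independent of $\uv$. Then for every measurable set $\Es$,
\begin{equation}
\prob\big(\xv\notin\ball\ \text{ or }\ (\xv,\uv)\in\Es\big)\le\frac2K+K\,\prob\big((\xv',\uv)\in\Es\big).
\label{eq:transfer}
\end{equation}
\end{lemma}

\begin{proof}
Given $\uv$, the density of $\xv$ is at most $K/\vol(\ball)$. Hence the event $\{\xv\in\ball,\ (\xv,\uv)\in\Es\}$ has probability at most the second term of~\eqref{eq:transfer}.

For $\av\in\ball$, let $\nu(\av)$ be the number of points of $\av+\Lambda$ in $\ball$. Lemma~\ref{lemma:count} applied to $\ball-\av$ gives $\Ex\,\nu(\av)\le K+2$. A coset meets $\ball$ exactly when its shortest vector does, so $\vol(\vor\cap\ball)=\int_\ball d\av/\nu(\av)$. By Jensen's inequality,
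\[
\prob(\xv\in\ball)=\frac1{\vol(\vor)}\int_\ball\Ex\Big[\frac1{\nu(\av)}\Big]d\av\ \ge\ \frac K{K+2}\ \ge\ 1-\frac2K.\qedhere
\]
\end{proof}

\subsection{System Model}

The channel is that of~\cite{HN}. With $M$ transmit and $N$ receive antennas,
\begin{equation}
\yv_i=\Hm_i(\xv_i+\sv_i)+\wv_i,\qquad i=1,\ldots,n.
\label{eq:channel}
\end{equation}
The fading $\Hm_i\in\comp^{N\times M}$ is stationary, ergodic and known to the receiver only. Its marginal $\Hm$ is isotropic: $\Hm\Vm$ has the law of $\Hm$ for every fixed unitary $\Vm$. The dirt is stationary and ergodic, has entries of mean zero and variance $P_s$, and is known non-causally to the transmitter. The noise entries are i.i.d.\ $\mathcal{CN}(0,P_w)$. Fading, dirt, noise and message are independent. Symbols without a time index stack all $n$ channel uses, and the power constraint is $\Ex\|\xv\|^2\le nP_x$. A rate $R$ is achievable if there are codes with vanishing error probability and rates at least $R-o(1)$.

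We call the fading and dirt \emph{jointly ergodic} if $(\Hm_i,\sv_i)$ is a stationary ergodic process. This is automatic when either one is i.i.d.

Put $p\triangleq P_x/M$ and $\mu\triangleq p+P_s$, and define
\begin{equation}
\Th\triangleq\Big(\Ix+\frac{\mu}{P_w}\Hm^H\Hm\Big)^{-1},\qquad
\Fm\triangleq\frac{\mu}{P_w}\,\Th\Hm^H .
\end{equation}
The matrix $\Fm$ is the equalizer of~\cite{HN}, and direct multiplication gives
\begin{equation}
\Fm\Hm=\Ix-\Th,\qquad P_w\Fm\Fm^H=\mu(\Th-\Th^2).
\label{eq:identities}
\end{equation}
Let $\tau\in(0,1]$ be a uniformly chosen eigenvalue of $\Th$, and let $\theta\triangleq\Ex\,\tau$. By isotropy, $\Ex\,\Th$ and $\Ex\,\Th^2$ commute with all unitary matrices, so
\begin{equation}
\Ex\,\Th=\theta\Ix,\qquad\Ex\,\Th^2=\Ex[\tau^2]\,\Ix .
\label{eq:isotropy}
\end{equation}

\section{Lattice Coding Inner Bound}
\label{sec:lattice}

\begin{theorem}[{\cite[Theorem~2]{HN}}]
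\label{theorem:lattice}
On the channel~\eqref{eq:channel}, nested lattice coding and lattice decoding achieve every rate
\begin{equation}
R<\bigg(-\log\det\Ex\Big[\Big(\frac{P_x}{P_x+MP_s}\Ix+\frac{P_x}{MP_w}\Hm^H\Hm\Big)^{-1}\Big]\bigg)^{+}.
\label{eq:rate}
\end{equation}
If the fading and dirt are jointly ergodic, it suffices to equalize by $\Fm$, add the dither and round to the nearest fine lattice point, so that the decision regions do not depend on the channel realization.
\end{theorem}

The matrix inside the expectation is $(\mu/p)\Th$, so the bound in~\eqref{eq:rate} is the positive part of $M\log\frac{p}{\mu\theta}$. We describe the scheme for a receiver given by two matrices $\Gm(\Hm)\in\comp^{M\times N}$ and $\Tm(\Hm)\in\comp^{M\times M}$. The Euclidean receiver is the case $\Gm=\Fm$, $\Tm=\Ix$.

\emph{Encoding:} Use the lattices~\eqref{eq:ensemble} with $J=\lceil2^{nR}\rceil$, and let $\ball$ have radius $r=\sqrt{nP_x}$. The message is a point $\tv\in\Lambda_1\cap\vor$, and both ends know a dither $\dv$, drawn independently and uniformly from $\vor$. The encoder computes
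\begin{equation}
\xv=[\tv-\sv-\dv]\bmod\Lambda .
\label{eq:encoder}
\end{equation}
It sends $\xv$ if $\xv\in\ball$. Otherwise it sends $\zero$ and we count an error, so the power constraint always holds. (Remark~\ref{rem:cutoff} removes this exception.) The uniform law on $\real^k/\Lambda$ is invariant under translation and reflection. Hence, given $\uv$, the vector $\xv$ is uniform on $\vor$ and independent of the fading, dirt and noise.

\emph{Decoding:} The receiver outputs
\begin{equation}
\hat\tv=\Big[\arg\min_{\lv\in\Lambda_1}\big\|\Gm_d\yv-\Tm_d(\lv-\dv)\big\|\Big]\bmod\Lambda .
\label{eq:decoder}
\end{equation}
The point $\xv+\sv+\dv$ lies in $\tv+\Lambda$. When $\xv$ is sent, the vector inside the norm at this point is
\begin{equation}
\zv(\xv)\triangleq\Am_d(\xv+\sv)+\Gm_d\wv,\qquad\text{where }\Am\triangleq\Gm\Hm-\Tm .
\label{eq:noise}
\end{equation}
An error therefore requires either $\xv\notin\ball$ or
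\begin{equation}
\|\zv(\xv)-\Tm_d\lv\|\le\|\zv(\xv)\|\quad\text{for some }\lv\in\Lambda_1\setminus\{\zero\}.
\label{eq:error}
\end{equation}

\emph{Probability of error:} Let $\gv\in\comp^{Mn}$ have i.i.d.\ $\mathcal{CN}(0,p)$ entries, independent of everything else. The next lemma shows that the effective noise only has to be evaluated for the input $\gv$.

\begin{lemma}
\label{lemma:error}
Suppose that $\Tm$ is Hermitian, $\Tm\succeq\theta\Ix$ and $\|\Am\|\le1$. If $\|\zv(\gv)\|^2/(Mn)\to\sigma^2>0$ in probability, then the scheme achieves every positive rate
\begin{equation}
R<M\log\frac p{\sigma^2}+2\,\Ex\log\det\Tm .
\label{eq:general}
\end{equation}
\end{lemma}

\begin{proof}
Choose $\bar\sigma>\sigma$ and $\beta<2\,\Ex\log\det\Tm$ with $R<M\log(p/\bar\sigma^2)+\beta$, and put $\rho=\bar\sigma\sqrt{Mn}$. Fix $K>0$, take $L=8\max\{r,\rho/\theta\}$, and choose $\eta$ so that $\vol(\ball)=K\vol(\vor)$. Apply Lemma~\ref{lemma:ball} for each value of the fading, dirt and noise. The error probability, averaged over $\uv$, is then at most $2/K+Kq_n$, where $q_n$ is the probability of~\eqref{eq:error} with $\xv'$ in place of $\xv$. We show that $q_n\to0$.

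Realize $\xv'$ as $r\zeta^{1/k}\gv/\|\gv\|$, where $\zeta$ is independent and uniform on $[0,1]$. Both $\zeta^{1/k}$ and $\|\gv\|/r$ tend to $1$ in probability, so
\[
\|\zv(\xv')-\zv(\gv)\|\le\|\xv'-\gv\|=o(\sqrt n)\quad\text{in probability}.
\]
By the hypothesis, and the ergodic theorem for $\log\det\Tm(\Hm_i)$, with probability tending to one
\begin{equation}
\|\zv(\xv')\|\le\rho\qquad\text{and}\qquad(\det\Tm_d)^2\ge2^{n\beta}.
\label{eq:typical}
\end{equation}
Condition on values of $\xv'$, fading, dirt and noise that satisfy~\eqref{eq:typical}. All of these are independent of $\uv$. The event~\eqref{eq:error} now puts a nonzero point of $\Lambda_1$ in the fixed ellipsoid
\[
\Cs=\{\av:\|\zv(\xv')-\Tm_d\av\|\le\rho\}.
\]
Its points have norm at most $2\rho/\theta\le L/4$, and its volume is at most $(\rho/r)^k2^{-n\beta}\vol(\ball)$. Since $\vol(\ball)=KJ\vol(\vor_1)$, Lemma~\ref{lemma:count} bounds the conditional probability by
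\[
KJ\Big(\frac{\bar\sigma^2}{p}\Big)^{Mn}2^{-n\beta}+2^{1-k}\ \longrightarrow\ 0 .
\]
Thus $q_n\to0$. As $K$ was arbitrary, it can be allowed to grow so slowly with $n$ that $2/K+Kq_n\to0$. For each $n$, some value of $\uv$ does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lattice}]
\emph{Jointly ergodic case:} Take $\Gm=\Fm$ and $\Tm=\Ix$, so that $\Am=-\Th$. The process $(\Hm_i,\sv_i,\gv_i,\wv_i)$ is ergodic, and $\gv_1+\sv_1$ is independent of $\Hm_1$ with mean energy $M\mu$. By the ergodic theorem, \eqref{eq:identities} and~\eqref{eq:isotropy},
\[
\sigma^2=\mu\,\Ex[\tau^2]+\mu\big(\theta-\Ex[\tau^2]\big)=\mu\theta .
\]
Lemma~\ref{lemma:error} gives every rate below $M\log\frac p{\mu\theta}$, as claimed.

\emph{General case:} Take $\Gm=\Fm$ and $\Tm=(1+\theta)\Ix-\Th\succeq\theta\Ix$. Then $\Am=-\theta\Ix$, so the dirt is no longer multiplied by a function of the fading:
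\[
\zv(\gv)=-\theta\sv+\xiv,\qquad\xiv\triangleq\Fm_d\wv-\theta\gv .
\]
The ergodic theorem applies to $\|\sv\|^2$ and $\|\xiv\|^2$ separately. Given the fading and dirt, $\xiv$ has mean zero and covariance at most $2\mu\Ix$, so the cross term $\sv^H\xiv$ has second moment $O(n)$ and is negligible. Hence
\[
\sigma^2=\mu\theta^2+\mu\big(\theta-\Ex[\tau^2]\big)=\mu(\theta-\Var\tau).
\]
A uniformly chosen eigenvalue of $\Tm$ is $1+\delta$, where $\delta=\theta-\tau$ has mean zero. For $b$ between $0$ and $\delta$ we have $1+b\ge\theta$, so $\ln(1+\delta)=\delta-\int_0^\delta\frac{b\,db}{1+b}\ge\delta-\frac{\delta^2}{2\theta}$. Therefore
\[
\frac2M\,\Ex\ln\det\Tm\ \ge\ -\frac{\Var\tau}{\theta}\ \ge\ \ln\Big(1-\frac{\Var\tau}{\theta}\Big)=\ln\frac{\sigma^2}{\mu\theta},
\]
and the right side of~\eqref{eq:general} is again at least $M\log\frac p{\mu\theta}$.
\end{proof}

\begin{remark}
\label{rem:joint}
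The two cases are different. Let $M=N=1$. Let $|h_i|$ alternate between two distinct values, with i.i.d.\ uniform phases, and let the $s_i$ be independent Gaussians whose variances alternate between $0$ and $2P_s>0$. Let two independent fair coins set the starting parities. Each process is stationary and ergodic, and the dirt is white. Yet $\|\Th_d\sv\|^2/n$ converges to one of two distinct values according to the coins, and exceeds its mean by a constant with limiting probability $1/2$. The bound on this term in~\cite[Appendix~A]{HN} thus needs an additional hypothesis, such as joint ergodicity.
\end{remark}

\begin{remark}
\label{rem:cutoff}
The encoder may send~\eqref{eq:encoder} without exception, as in~\cite{HN}. Fix $\uv$ for which the error probability, including the event $\xv\notin\ball$, is $\gamma<1/2$. Then $\ball$ covers more than half of the torus $\real^k/\Lambda$. For every $\av$ the images of $\ball$ and $\av-\ball$ must meet, so $\av\in2\ball+\Lambda$; this is the argument of~\cite{GMR}. Hence $\vor\subseteq2\ball$ and $\Ex\|\xv\|^2\le(1+3\gamma)nP_x$. Since $\gamma\to0$ and~\eqref{eq:rate} is continuous in $P_x$, it suffices to design the code for a slightly smaller power.
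\end{remark}

\section{Dirty Paper Coding Inner Bound}
\label{sec:dpc}

A third choice of receiver gives the larger rate that~\cite[Theorem~1]{HN} obtains by binning for i.i.d.\ Gaussian dirt.

\begin{theorem}
\label{theorem:dpc}
If the fading and dirt in~\eqref{eq:channel} are jointly ergodic, and in particular if the dirt is i.i.d., then nested lattice codes without common randomness achieve every rate
\begin{equation}
R\le\bigg(\Ex\Big[\log\det\Big(\frac{P_x}{P_x+MP_s}\Ix+\frac{P_x}{MP_w}\Hm^H\Hm\Big)\Big]\bigg)^{+}.
\label{eq:dpc}
\end{equation}
\end{theorem}

\begin{proof}
Take $\Tm=\Th^{-1/2}\succeq\Ix$ and $\Gm=\Tm\Fm$. By~\eqref{eq:identities}, $\Am=-\Th^{1/2}$ and $P_w\Gm\Gm^H=\mu(\Ix-\Th)$, so the ergodic theorem gives $\sigma^2=\mu\theta+\mu(1-\theta)=\mu$. The right side of~\eqref{eq:general} becomes $\Ex\log\det\big(\frac p\mu\Th^{-1}\big)$, which is the expectation in~\eqref{eq:dpc}. Equality is allowed because the set of achievable rates is closed. The encoder of Section~\ref{sec:lattice} meets the power constraint for every $\dv$, so the dither can be fixed at a value whose error probability, for a uniform message, is at most the average.
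\end{proof}

The lattices are fixed after averaging over the fading. One code therefore serves all fading sequences outside a set of vanishing probability, although the metric depends on the channel.

\begin{remark}
It is stated in~\cite[Corollary~1]{HN} that~\eqref{eq:dpc} is within $M$ bits of capacity for every fading law. We do not reprove this, because it fails in that generality. Let $M=N=1$, $P_x=P_w=1$ and $P_s=Q$. Let $h_i$ be i.i.d.\ with uniform phase and $|h_i|^2$ equal to $0$ or $Q$ with probability $1/2$ each. Then the right side of~\eqref{eq:dpc} is zero. Now apply~\eqref{eq:encoder} to each symbol, with the square lattice of side $\sqrt6$ and a uniform input $t_i$, which uses unit power. Whenever $h_i\ne0$ the receiver obtains $t_i+w_i/h_i$ modulo that lattice. This memoryless channel has mutual information at least $\frac12\log\frac{6Q}{\pi e}$, which is unbounded in $Q$.
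\end{remark}

\section{Conclusion}
\label{sec:conc}

Both achievable rates of Hindy and Nosratinia for the ergodic fading MIMO dirty paper channel follow from one count of lattice points in a convex set. That count reduces the analysis of a dithered Voronoi code to a variance computation for a Gaussian input, and each rate corresponds to a choice of decoding metric. The lattice rate holds when the fading and dirt are only separately ergodic, and it holds with channel-independent decision regions when they are jointly ergodic.

\end{document}
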